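# Definable maximal independent sets with arbitrarily large continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be any cardinal of uncountable cofinality in $L$. We construct a cofinality-preserving extension of $L$ in which $2^{\aleph_0}=\kappa$ and every analytic hypergraph on a Polish space has a $\mathbf\Delta^1_2$ maximal independent set. The earlier theorems of Schrittesser (for graphs) and Schilhan (for hypergraphs) give $2^{\aleph_0}\le\aleph_2$.

## 1. Introduction

A *hypergraph* on $X$ is a set of nonempty finite subsets of $X$, called *edges*. A set is *independent* if it contains no edge, and *dependent* otherwise. A hypergraph on a Polish space is analytic, or $\Sigma^1_1(z)$, if the set of finite tuples enumerating an edge is. Discrete sets for a binary relation are the case in which all edges have size two.

### Previous results

- Schrittesser and Törnquist [9] showed that every $\Sigma^1_1$ binary relation has a $\Delta^1_2$ maximal discrete set after one Sacks or Miller real is added to $L$.
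- Schrittesser [8] proved this for countable support iterations of Sacks forcing, and thus with $2^{\aleph_0}=\aleph_2$.
- Schilhan [6] proved that every analytic hypergraph has a $\mathbf\Delta^1_2$ maximal independent set after a countable support iteration or finite product of Sacks or splitting forcing over $L$. He credits the case of equivalence relations to Budinas. Versions without choice are in [7].

Schilhan's theorem is the strongest general result of this kind that I know. All these forcing extensions satisfy $2^{\aleph_0}\le\aleph_2$. For larger continuum there are results on particular families that can be made indestructible, such as the $\Pi^1_1$ maximal independent family of subsets of $\omega$ in [1]. That method does not apply to Hamel bases or maximal orthogonal families of measures, which lose maximality whenever a real is added.

### The new result

**Theorem 1.1.** *Assume $V=L$, and let $\kappa$ be a cardinal of uncountable cofinality. There is a proper $\aleph_2$-c.c. forcing that forces the following.*

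1. *$2^{\aleph_0}=\kappa$.*
2. *Every analytic hypergraph on a Polish space has a $\mathbf\Delta^1_2$ maximal independent set.*
3. *For every real $z$, every $\Sigma^1_1(z)$ hypergraph on a recursively presented Polish space has a $\Delta^1_2(z)$ maximal independent set.*

Such a forcing preserves all cofinalities. By König's theorem the restriction on $\kappa$ is necessary. To my knowledge the theorem is new for every $\kappa>\aleph_2$, even for graphs.

**Corollary 1.2.** *In this extension every analytic equivalence relation has a $\mathbf\Delta^1_2$ transversal. There are a $\Delta^1_2$ Hamel basis, a $\Delta^1_2$ transcendence basis of $\mathbb R$ over $\mathbb Q$, and a $\Pi^1_1$ maximal orthogonal family of Borel probability measures on $2^\omega$.*

*Proof.* These objects are maximal independent sets of analytic hypergraphs. For the last assertion, use also that the existence of a $\Sigma^1_2$ maximal orthogonal family implies the existence of a $\Pi^1_1$ one [9, §4]. ∎

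### Method and credit

Countable support iterations cannot make the continuum exceed $\aleph_2$ here. Large countable support products of Sacks forcing fail because of $E_1$, eventual equality of sequences of reals; I believe this observation is due to Schilhan. Indeed, suppose that such an extension had a $\Sigma^1_2(z)$ transversal for $E_1$. Let $(s_n)$ list generic reals at distinct coordinates outside a countable support of $z$. By Shoenfield absoluteness, the representative of $(s_n)$ lies in $L[z,(s_m)_{m>n}]$ for every $n$. But for large $n$ it has $s_n$ as a coordinate, contradicting mutual genericity.

We therefore use compact subsets of countable powers of $2^\omega$ in which the set of coordinates where two points agree always belongs to a prescribed *well-founded* lattice. Section 2 proves a combinatorial theorem about such lattices. Section 3 turns it into a dichotomy for analytic hypergraphs. Section 4 constructs the forcing, and Section 5 proves Theorem 1.1.

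The form of the dichotomy comes from [6], and the final recursion follows [6, 8, 9]. The forcing is in the spirit of Kanovei's generalized Sacks iterations [4]. Section 2 is inspired by Ehrenfeucht–Mostowski blueprints and the Nešetřil–Rödl partite construction. Lemma 3.1 is a version of Mycielski's theorem. The representatives modulo finite sets in Lemma 4.1 are borrowed from the Galvin–Prikry construction of $\omega$-Jónsson functions.

Beyond textbook facts [3, 5], we use one result. A family $\mathcal T\subseteq[\kappa]^{\aleph_0}$ is a *cofinal Kurepa family* if, for every countable $J\subseteq\kappa$, some member of $\mathcal T$ contains $J$ and $\{T\cap J:T\in\mathcal T\}$ is countable.

**Fact 1.3** (Todorcevic [10, §7.6]; see also [2, §2]). *If $V=L$, every uncountable cardinal carries a cofinal Kurepa family.*

## 2. The blocking theorem

### Spaces

In this paper, a *lattice on $J$* is a family $\Lambda\subseteq\mathcal P(J)$ that contains $J$, is closed under binary unions and intersections, and has no infinite strictly decreasing sequence. It is then closed under all nonempty intersections. Its *rank* is the rank of $J$ in $(\Lambda,\subsetneq)$. For $e\in\Lambda$ put
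$$\Lambda_e=\{g\in\Lambda:g\subseteq e\},\qquad \Lambda^e=\{g\in\Lambda:g\supseteq e\}.$$
These are lattices on $e$ and on $J$, respectively.

A *$\Lambda$-space* is a set $X$ with a symmetric function $[\cdot,\cdot]:X^2\to\Lambda$ such that
$$[x,x]=J,\qquad [x,y]\cap[y,z]\subseteq[x,z].$$
Think of $[x,y]$ as the set of coordinates where $x$ and $y$ agree. Write $x\equiv_i y$ for $i\in[x,y]$. The axioms say that each $\equiv_i$ is an equivalence relation. Distinct points with $[x,y]=J$ are allowed and are called *twins*.

A map $f$ is a *morphism* if always $[x,y]\subseteq[f(x),f(y)]$, and an *isometry* if equality always holds. Isometries need not be injective or surjective. Write $X\preceq Y$ if there is an isometry $X\to Y$.

For $e\in\Lambda$, let $X|e$ be the $\Lambda_e$-space given by $[x,y]\cap e$. Call $X$ an *$e$-fibre* if $e\subseteq[x,y]$ for all $x,y\in X$. Thus the $e$-fibres are exactly the $\Lambda^e$-spaces.

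### Blueprints

A *$(\Lambda,e)$-blueprint* is a finite $\Lambda_e$-space $B$ with maps $\lambda_b:\Lambda\to\Lambda_e$, for $b\in B$, such that

- **(B1)** $\lambda_b(J)=e$ and $\lambda_b(g\cap h)=\lambda_b(g)\cap\lambda_b(h)$;
- **(B2)** $[b,c]\cap\lambda_b(g)=[b,c]\cap\lambda_c(g)$.

A *$\Lambda$-blueprint* is a $(\Lambda,J)$-blueprint. Subsets of blueprints are blueprints.

For a $\Lambda$-space $X$, let $B\otimes X$ be the set $B\times X$ with
$$[(b,x),(c,y)]=[b,c]\cap\lambda_b([x,y]).$$
By (B1) and (B2) this is a $\Lambda_e$-space. It consists of one isometric copy of $B$ for each $x\in X$, and the maps $\lambda_b$ say how the copies overlap.

Blueprints can be composed. Let $Y$ be a $\Lambda_e$-blueprint, and let $S$ be a $(\Lambda,e)$-blueprint with maps $\mu_s$. In $Y\otimes S$ we have
$$[(y,s),(y',s')]\cap\lambda_y(\mu_s(g))=[y,y']\cap\lambda_y\big([s,s']\cap\mu_s(g)\big).$$
Hence $Y\otimes S$, with the maps $\lambda_y\circ\mu_s$, is a $(\Lambda,e)$-blueprint, and $(Y\otimes S)\otimes X=Y\otimes(S\otimes X)$.

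**Lemma 2.1.** *Let $B$ be a nonempty $\Lambda$-blueprint, $S$ a finite $\Lambda_e$-space, and $f:B|e\to S$ an isometry. Put*
$$\mu_s(J)=e,\qquad \mu_s(g)=\bigcup_{b\in B}\big([s,f(b)]\cap\lambda_b(g)\big)\quad(g\ne J).$$
*These maps make $S$ a $(\Lambda,e)$-blueprint, and $\mu_{f(b)}(g)=\lambda_b(g)\cap e$.*

*Proof.* Fix $i\in e$ and $s\in S$. If $s\equiv_i f(b)$, then by (B2), $i\in\mu_s(g)$ iff $i\in\lambda_b(g)$. If there is no such $b$, then $i\in\mu_s(g)$ iff $g=J$. All the assertions follow. ∎

A *rooted* $\Lambda$-blueprint $(B,r)$ has a distinguished point $r$ with $\lambda_r=\mathrm{id}$. Write $B^-=B\setminus\{r\}$. Note that $\{r\}\otimes X$ is a copy of $X$.

An *obstruction* is a class $\mathcal O$ of finite $\Lambda$-spaces that is closed upward under $\preceq$ and omits the empty space. A *blocker* for $\mathcal O$ is a rooted $\Lambda$-blueprint $(B,r)$ such that
$$B\in\mathcal O,\qquad B^-\otimes X\notin\mathcal O\ \text{ for every finite $\Lambda$-space }X.$$

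**Theorem 2.2.** *For every lattice $\Lambda$, every nonempty obstruction has a blocker.*

We begin with two observations.

First, let $(B,r)$ be a blocker for $\mathcal O$. Taking $X$ to be a point gives $B^-\notin\mathcal O$. Thus $r$ has no twin in $B$. Moreover, every subset of $B$ that belongs to $\mathcal O$ contains $r$ and is itself a blocker.

Second, call a finite $\Lambda$-space *wild* if it belongs to an obstruction with no blocker, and *tame* otherwise. The wild spaces form an obstruction $\mathcal W$. This obstruction has no blocker, since a blocker $B$ for $\mathcal W$ would be a blocker for every obstruction $\mathcal O$ with $B\in\mathcal O\subseteq\mathcal W$. We must show that $\mathcal W$ is empty.

**Lemma 2.3.** *Suppose that Theorem 2.2 holds for $\Lambda_e$. Let $(Z,r)$ be a rooted $\Lambda$-blueprint that is an $e$-fibre and satisfies*
$$\lambda_z(g)=g\cap[z,r]\quad\text{whenever }e\not\subseteq g.\tag{1}$$
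*If $Z^-\otimes F$ is tame for every finite $e$-fibre $F$, then $Z^-\otimes T$ is tame for every finite $\Lambda$-space $T$.*

*Proof.* Suppose not. We construct a blocker for $\mathcal W$.

*Step 1: a blocker below $e$.* Let $\mathcal O_0$ consist of the finite $\Lambda_e$-spaces $S$ such that $T|e\preceq S$ for some finite $T$ with $Z^-\otimes T$ wild. This is a nonempty obstruction for $\Lambda_e$. Let $(Y,u)$ be a blocker for it.

A *picture* consists of a finite $\Lambda$-space $U=T\sqcup F$, a finite $\Lambda_e$-space $S$, and an isometry $\pi:U|e\to Y\otimes S$ with
$$\pi[T]\subseteq Y^-\times S,\qquad \pi[F]\subseteq\{u\}\times S.$$
Its *head* is $F$. Its *value* is the subspace
$$(Z^-\times T)\cup(\{r\}\times F)\ \subseteq\ Z\otimes U.$$
Let $\mathcal O_1$ be the upward closure of the class of heads of pictures with wild value. A picture with empty head has tame value, because $Y^-\otimes S\notin\mathcal O_0$. So $\mathcal O_1$ is an obstruction for $\Lambda$.

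*Step 2: $\mathcal O_1$ has a tame member.* Since $Y\in\mathcal O_0$, there is an isometry $\pi_0:T_0|e\to Y$ with $Z^-\otimes T_0$ wild. Let $F_0=\pi_0^{-1}(u)$, which is an $e$-fibre, and let $T_1=T_0\setminus F_0$. Put
$$U_0=(\{r\}\times T_1)\sqcup(Z^-\times F_0)\subseteq Z\otimes T_0.$$
As $Z$ is an $e$-fibre, (B2) shows that $(z,t)\mapsto\pi_0(t)$ is an isometry $U_0|e\to Y$. Taking $S$ to be a point, we obtain a picture with the tame head $Z^-\otimes F_0$.

Its value is a copy of $Z^-\otimes T_0$. To see this, send $(z,t)$ to $(z,(r,t))$ if $t\in T_1$, and to $(r,(z,t))$ if $t\in F_0$. This map is an isometry on each of the two parts. For $t\in T_1$ and $t'\in F_0$, the set $g=[t,t']$ does not contain $e$, since $u$ has no twin in $Y$. Therefore, by (1),
$$[(z,(r,t)),(r,(z',t'))]=[z,r]\cap[r,z']\cap g=[z,z']\cap[z,r]\cap g=[z,z']\cap\lambda_z(g).$$
So the value is wild, and the head belongs to $\mathcal O_1$.

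*Step 3: combining the blockers.* By Step 2 and the definition of tameness, $\mathcal O_1$ has a blocker. The head of some picture with wild value maps isometrically into this blocker. Keeping only one point from each class of twins in that head leaves the value wild. By our first observation, we may therefore fix a picture $(U=T\sqcup F,S,\pi)$ with wild value $C$ whose head $F$ is itself a blocker for $\mathcal O_1$. Let $\rho$ be its root and $\lambda_b$, for $b\in F$, its maps.

Write $\pi(v)=(y_v,s_v)$. Apply Lemma 2.1 to the isometry $b\mapsto s_b$ from $F|e$ to $S$, obtaining maps $\mu_s$. Apply it also, with $J$ in place of $e$, to the inclusion $F\to U$, obtaining maps $\nu_v$.

The maps $\alpha_v=\lambda_{y_v}\circ\mu_{s_v}$ make $U|e$ a $(\Lambda,e)$-blueprint, and $\alpha_b(g)=\lambda_b(g)\cap e$ for $b\in F$. The formula for $\nu_v$, together with (B2) for the maps $\alpha_v$, gives $\nu_v(g)\cap e\subseteq\alpha_v(g)$. Define
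$$\lambda'_v(g)=\alpha_v(g)\cup\nu_v(g).$$
This agrees with $\alpha_v(g)$ on $e$ and with $\nu_v(g)$ outside $e$. Hence these maps make $U$ a $\Lambda$-blueprint extending $F$.

Let $X$ be a finite $\Lambda$-space. Since $\lambda'_v(g)\cap e=\alpha_v(g)$, the map $(v,x)\mapsto(y_v,(s_v,x))$ is an isometry
$$(U\otimes X)|e\to Y\otimes(S\otimes X).$$
It makes $(T\times X)\sqcup(F^-\times X)$ a picture. The head $F^-\otimes X$ is not in $\mathcal O_1$, so the value of this picture is tame.

Finally, $C$ is a subset of the blueprint $Z\otimes U$ and has the root $(r,\rho)$. The value just considered is exactly $C^-\otimes X$. Thus $C$ is a blocker for $\mathcal W$, a contradiction. ∎

**Lemma 2.4.** *Suppose that Theorem 2.2 holds for $\Lambda_e$. A finite $e$-fibre that is tame for $\Lambda^e$ is tame for $\Lambda$.*

*Proof.* The $e$-fibres that are wild for $\Lambda$ form an obstruction for $\Lambda^e$. It suffices to show that this obstruction has no blocker.

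Suppose that $(Z,r)$ is one. Extend its maps from $\Lambda^e$ to $\Lambda$ by formula (1). The only case of (B1) or (B2) that is not immediate is (B1) with $e\subseteq g$ and $e\not\subseteq h$. There,
$$\lambda_z(g)\cap\lambda_z(h)=\lambda_z(g)\cap[z,r]\cap h=g\cap[z,r]\cap h=\lambda_z(g\cap h).$$
Lemma 2.3 now shows that $(Z,r)$ is a blocker for $\mathcal W$, a contradiction. ∎

*Proof of Theorem 2.2.* We use induction on the rank. If $\Lambda=\{J\}$, a single point is a blocker for every nonempty obstruction. Otherwise, the theorem holds for $\Lambda_e$ whenever $e\ne J$, and there are two cases.

*Case 1: $J=e\cup e'$ for some $e,e'\in\Lambda\setminus\{J\}$.* The map $g\mapsto g\cap e'$ is strictly increasing from $\Lambda^e$ to $\Lambda_{e'}$. So $\Lambda^e$ has smaller rank than $\Lambda$. By induction and Lemma 2.4, all finite $e$-fibres are tame. Apply Lemma 2.3 to $Z=\{r,z\}$, where $[r,z]=J$ and $\lambda_z=\mathrm{id}$. It shows that every finite space is tame.

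*Case 2: otherwise.* Let $T$ be a finite space. Choose $e\in\Lambda\setminus\{J\}$ containing every value $[s,t]\ne J$ that occurs in $T$.

Let $F_n$ be the $n$-point space with $[s,t]=e$ for $s\ne t$. We claim that each $F_n$ is tame for $\Lambda^e$. Otherwise take the least counterexample $n\ge1$. Make $F_n$ a rooted $\Lambda^e$-blueprint by choosing a root and letting all other maps be constantly $J$. Then $F_n^-\otimes X\preceq F_{n-1}$ for all $X$. So $F_n$ is a blocker for the wild $\Lambda^e$-spaces, which is impossible. This proves the claim. By Lemma 2.4, each $F_n$ is tame for $\Lambda$.

Now let $Z=\{r,z\}$, where $[r,z]=e$, $\lambda_z(J)=J$, and $\lambda_z(g)=g\cap e$ for $g\ne J$. For a finite $e$-fibre $F$ we have $Z^-\otimes F\preceq F_n$ for some $n$. By Lemma 2.3, $Z^-\otimes T$ is tame. By the choice of $e$, it is a copy of $T$. ∎

## 3. A dichotomy for analytic hypergraphs

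In this section $\Lambda$ is a countable lattice on a countably infinite set $J$, and $\emptyset\in\Lambda$.

A *profinite* $\Lambda$-space is a nonempty $\Lambda$-space $Z$ with a compact metrizable topology such that
$$[x,y]=\bigcap_m[x,y]_m$$
for a decreasing sequence of $\Lambda$-space structures $[\cdot,\cdot]_m$, each locally constant on $Z^2$. By well-foundedness, $[x,y]_m$ is eventually constant for each pair $x,y$.

Nonempty finite spaces are profinite. So is the product of two profinite spaces, with $[(x,y),(x',y')]=[x,x']\cap[y,y']$. If $B$ is a nonempty $\Lambda$-blueprint and $Z$ is profinite, then $B\otimes Z$ is profinite, by eventual constancy.

Enumerate $\Lambda$ as $(g_k)_{k<\omega}$, and let $(i_n)_{n<\omega}$ list each element of $J$ infinitely often. Put
$$e_n=\bigcup\{g_k:k\le n,\ i_n\notin g_k\}\in\Lambda.$$
Let $K$ be $2^\omega$ with the profinite structure given by
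$$[x,y]_m=\bigcap\{e_n:n<m,\ x(n)\ne y(n)\},$$
where the empty intersection is $J$. Since $i_n\notin e_n$, the space $K$ has no twins.

A map $h:X\to K$ is a morphism iff, for every $n$, its $n$th bit satisfies
$$h(x)(n)\ne h(y)(n)\ \Longrightarrow\ [x,y]\subseteq e_n.\tag{2}$$
A bit satisfying (2) is constant on $\equiv_{i_n}$-classes. The converse holds if all values $[x,y]$ in $X$ are among $g_0,\dots,g_n$.

For profinite $Z$, let $\operatorname{Hom}(Z)$ be the set of continuous morphisms $Z\to K$. It is closed in $C(Z,2^\omega)$ and contains the constant maps, so it is a nonempty Polish space. A basic neighbourhood prescribes the first $N$ bits of the map. In the next lemma $F$ ranges over the countably many $\Lambda$-spaces whose underlying set is a positive integer.

**Lemma 3.1.** *Let $Z$ be profinite, and for each $F$ let $G_F\subseteq\operatorname{Hom}(F)$ be comeager. Then comeager many $h\in\operatorname{Hom}(Z)$ are isometries and satisfy $h\circ\varphi\in G_F$ for every $F$ and every isometry $\varphi:F\to Z$.*

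*Proof.* The isometries are comeager in $\operatorname{Hom}(F)$. Indeed, if $s\not\equiv_i t$, the requirement $h(s)\not\equiv_i h(t)$ is open. It is dense because, for a large $n$ with $i_n=i$, we may replace the $n$th bit by the characteristic function of the $\equiv_i$-class of $s$. So we may assume that each $G_F$ consists of isometries. Then the second conclusion implies the first.

Fix $F$, $m$, and a dense open set $O\subseteq\operatorname{Hom}(F)$. The set
$$C=\{\varphi\in Z^F:[\varphi(s),\varphi(t)]_l=[s,t]\text{ for all }s,t\in F\text{ and }l\ge m\}$$
is compact. Every isometry $F\to Z$ belongs to this set for some $m$. It therefore suffices to show that
$$W=\{h\in\operatorname{Hom}(Z):h\circ\varphi\in O\text{ for all }\varphi\in C\}$$
is open and dense. It is open by compactness.

For density, let $h$ and $N$ be given. Increase $N$ so that the finitely many values of $[\cdot,\cdot]_m$ are among $g_0,\dots,g_N$. Write $x\sim y$ if $[x,y]_m=J$ and $h(x)|N=h(y)|N$. This equivalence relation has finitely many classes, all clopen. Choose $\varphi_1,\dots,\varphi_p\in C$ such that every member of $C$ is pointwise $\sim$-equivalent to one of them.

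We define $h'$ by keeping the first $N$ bits of $h$ and appending one finite block of bits for each $\varphi_k$. Suppose that the bits below $N'$ have been defined and that $\varphi_k$ is next. Choose $\tau\in O$ agreeing with $h'\circ\varphi_k$ on these bits. Choose $N''>N'$ such that every morphism agreeing with $\tau$ below $N''$ belongs to $O$. For $N'\le n<N''$ put
$$h'(z)(n)=1\iff\exists s\in F\ \big(\tau(s)(n)=1\text{ and }i_n\in[z,\varphi_k(s)]_m\big).$$
If this bit separates $x$ from $y$, then $i_n\notin[x,y]_m$, and so $[x,y]\subseteq[x,y]_m\subseteq e_n$. Thus the bit satisfies (2) and is constant on $\sim$-classes. At $\varphi_k(t)$ it equals $\tau(t)(n)$, because the $n$th bit of $\tau$ is constant on $\equiv_{i_n}$-classes.

After the last block, let all bits be zero. Then $h'$ is a morphism that is constant on $\sim$-classes, and each $h'\circ\varphi_k$ belongs to $O$. Hence $h'\in W$. ∎

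**Corollary 3.2.** *If $H\subseteq K$ is comeager in a nonempty open set $O$, every profinite $\Lambda$-space has a continuous isometry into $H$.*

*Proof.* Use $G_F=H\cup(K\setminus O)$ for the one-point space $F$. Choose $h$ as in Lemma 3.1, close to a constant map with value in $O$. ∎

Say that a set $Y$ *captures* a point $z$ if $z\in Y$ or $Y\cup\{z\}$ is dependent. An independent set is maximal iff it captures every point.

**Theorem 3.3.** *For every analytic hypergraph on $K$, there are a continuous isometry $j:K\to K$ and a compact independent set $Y\subseteq K$ that captures every point of $j[K]$.*

*Proof.* For each $F$, the set
$$D_F=\{\tau\in\operatorname{Hom}(F):\tau[F]\text{ is dependent}\}$$
is analytic. Choose an open $O_F$ and a comeager $G_F$ with $D_F\cap G_F=O_F\cap G_F$. Call a nonempty finite space *bad* if it has no twins and its set $D_F$ is nonmeager.

If $h:Z\to K$ is as in Lemma 3.1 and $Z'\subseteq Z$ has no bad subspace, then $h[Z']$ is independent. Indeed, a nonempty finite subset of $h[Z']$ is the bijective image of a subspace of $Z'$. That subspace has no twins, since $K$ has none, and so the corresponding $O_F$ is empty.

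If there are no bad spaces, apply Lemma 3.1 to $Z=K$, and take $j=h$ and $Y=h[K]$.

Otherwise the upward closure of the bad spaces is a nonempty obstruction. By Theorem 2.2 it has a blocker $(B,r)$. Passing to a subset, we may assume that $B$ is bad. Choose $\tau\in O_B$ and $N$ such that every morphism agreeing with $\tau$ below $N$ belongs to $O_B$.

The map $(b,x)\mapsto\tau(b)$ is a continuous morphism $B\otimes K\to K$. Take $h\in\operatorname{Hom}(B\otimes K)$ as in Lemma 3.1 with the same first $N$ bits. Put
$$j(x)=h(r,x),\qquad Y=h[B^-\times K].$$
Then $j$ is a continuous isometry and $Y$ is compact. Since $B$ is a blocker, $B^-\otimes K$ has no bad subspace, so $Y$ is independent.

For each $x\in K$, the map $b\mapsto(b,x)$ is an isometry. Hence $h(\cdot,x)\in G_B\cap O_B\subseteq D_B$, and $Y\cup\{j(x)\}$ is dependent. ∎

## 4. The forcing

In this section assume CH and $\kappa^{\aleph_0}=\kappa$, and let $\mathcal T$ be a cofinal Kurepa family on $\kappa$.

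### Coherent lattices

For $X\in[\kappa]^{\aleph_0}$, choose $T_X\in\mathcal T$ containing $X$. Choose a representative from each class of $[\kappa]^{\aleph_0}$ modulo finite differences, and let $R_X$ be the representative of the class of $X$.

Call $C\subseteq\kappa$ *saturated* if $T_X\cup R_X\subseteq C$ for every $X\in[C]^{\aleph_0}$. Finite sets and $\kappa$ are saturated. For $J\in[\kappa]^{\aleph_0}$, let $\Lambda(J)$ consist of the finite unions of sets $C\cap J$ with $C$ saturated.

**Lemma 4.1.** *$\Lambda(J)$ is a countable lattice on $J$ containing all finite subsets of $J$. For infinite $I\subseteq J$, we have $\Lambda(I)=\{g\cap I:g\in\Lambda(J)\}$.*

*Proof.* Intersections of saturated sets are saturated, so only countability and well-foundedness need proof. If $C$ is saturated and $X=C\cap J$ is infinite, then $X=T_X\cap J$. This gives countability.

Suppose that $g_0\supsetneq g_1\supsetneq\cdots$ in $\Lambda(J)$, and pick $\alpha_m\in g_m\setminus g_{m+1}$. Each $g_n$ contains almost all the $\alpha_m$. So we can recursively choose saturated sets $C_n$ such that $C_n\cap J\subseteq g_n$ and $C_0\cap\dots\cap C_n$ contains infinitely many $\alpha_m$. Among the $\alpha_m$, choose distinct points $\beta_n\in C_0\cap\dots\cap C_n$.

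The sets $\{\beta_k:k\ge n\}\subseteq C_n$ all have the same representative $R$. Thus $R\subseteq C_n$ for every $n$. But $R$ contains some $\alpha_m$, and then $\alpha_m\in g_{m+1}$, a contradiction. ∎

For each $J$, fix a space $K(J)$ built from $\Lambda(J)$ as in Section 3. If $Z$ is a profinite $\Lambda(J)$-space and $I\subseteq J$ is infinite, then $[x,y]\cap I$ defines a profinite $\Lambda(I)$-space $Z|I$.

### Conditions

An *embedding* of a profinite $\Lambda(J)$-space $Z$ is a continuous map $\varphi:Z\to(2^\omega)^J$ such that
$$\varphi(x)(i)=\varphi(y)(i)\iff x\equiv_i y\qquad(i\in J).$$
The space $K(J)$ has an embedding: let $\varphi(x)(i)(n)$ be $x(n)$ if $i\notin e_n$, and $0$ otherwise. Every embedding of $K(J)$ is injective.

A *condition* $p\in\mathbb P$ is the range of an embedding of some $K(J)$. Its *support* is $J_p=J$. Put
$$q\le p\iff J_q\supseteq J_p\text{ and }q|J_p\subseteq p,$$
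where $q|I=\{x|I:x\in q\}$. We use two basic properties.

**(P1)** Every profinite $\Lambda(J_p)$-space has an embedding into each nonempty relatively open subset of $p$. In particular, each such subset contains a condition. This follows from Corollary 3.2.

**(P2)** Each $p$ has an extension with any prescribed countable support $J\supseteq J_p$. On $J_p$, use an embedding of $K(J)|J_p$ into $p$. On the remaining coordinates, use any embedding of $K(J)$.

For $i<\kappa$ and $k<\omega$, let $D_{i,k}$ be the set of $p$ such that $i\in J_p$ and $x(i)|k$ is the same for all $x\in p$. This set is dense open. Thus a generic filter $G$ determines a point $x_G\in(2^\omega)^\kappa$. By compactness, $x_G|J_p\in p$ for all $p\in G$. As usual, compact sets and continuous maps are reinterpreted in extensions through their codes.

Below, $\theta$ is a large regular cardinal. Elementary submodels of $H(\theta)$ are assumed to contain $\mathbb P$ and all the assignments fixed above.

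**Lemma 4.2 (fusion).** *Let $M\prec H(\theta)$ be countable, and let $p\in\mathbb P\cap M$. There is $q\le p$ with support $M\cap\kappa$ and the following property. For each dense open $D\in M$, the set $q$ has a finite partition into relatively clopen sets $W$, each satisfying $W|J_r\subseteq r$ for some $r\in D\cap M$.*

*Proof.* Let $J=M\cap\kappa$. Let $\Theta_n$ be $2^n$ with the structure induced by the approximation $[\cdot,\cdot]_n$ of $K(J)$. For $I\in M\cap[\kappa]^{\aleph_0}$ we have $\Lambda(I)\subseteq M$, so the finite space $\Theta_n|I$ belongs to $M$.

An *$n$-system* is a pair $(I,\psi)\in M$, where $\psi$ is an embedding of $(\Theta_n|I)\times K(I)$. Its *pieces* are the conditions $\psi[\{s\}\times K(I)]$ for $s\in2^n$. We describe two operations on systems. Both can be performed in $M$.

*Splitting.* We have $\Theta_{n+1}|I=(\Theta_n|I)\times\Theta$ for a two-point $\Lambda(I)$-space $\Theta$. By Corollary 3.2 there is a continuous isometry $k:\Theta\times K(I)\to K(I)$. Put
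$$\psi'(s^\frown a,x)=\psi(s,k(a,x)).$$
This is an $(n+1)$-system whose piece at $s^\frown a$ is contained in the old piece at $s$.

*Shrinking.* Let $s\in2^n$, and let $D\in M$ be dense open. Choose $r\in D\cap M$ below the piece at $s$, and put $I'=J_r$. By (P1) there is an embedding $\chi$ of $(\Theta_n|I')\times K(I')$ into $r$. The equation
$$\psi(s,j(x))=\chi(s,x)|I$$
defines a continuous isometry $j:K(I')|I\to K(I)$. Put
$$\psi'(t,x)=\psi(t,j(x))\ \cup\ \chi(t,x)|(I'\setminus I).$$
Checking each coordinate shows that $(I',\psi')$ is an $n$-system. Each new piece extends the corresponding old piece. The piece at $s$ is contained in $r$, so it belongs to $D$.

Enumerate the dense open sets in $M$ as $(D_n)$. Start with a $0$-system whose piece is $p$. At stage $n$, split once and then shrink each piece in turn into $D_n$. We obtain $n$-systems with supports $I_n$ and pieces $p_s$, for $s\in2^n$, such that
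$$p_{s^\frown a}\le p_s,\qquad p_{s^\frown a}\in D_n.$$

The sets $D_{i,k}$ with $i\in J$ occur among the $D_n$. Hence $\bigcup_nI_n=J$. By compactness, for each $x\in2^\omega$ there is a unique $\varphi(x)\in(2^\omega)^J$ with $\varphi(x)|I_n\in p_{x|n}$ for all $n$. Each bit of $\varphi(x)$ depends on finitely many bits of $x$, so $\varphi$ is continuous.

If $x\equiv_i y$ in $K(J)$, then $p_{x|n}$ and $p_{y|n}$ have the same projection to coordinate $i$ for all large $n$. If $x\not\equiv_i y$, these projections are disjoint for all large $n$. Thus $\varphi$ is an embedding of $K(J)$.

Let $q$ be its range. The images of the basic clopen sets determined by $s\in2^{n+1}$ give the required partition for $D_n$. ∎

**Corollary 4.3.** *$\mathbb P$ is proper. If $p\Vdash\dot z\in2^\omega$, there are $q\le p$ and a continuous $f:q\to2^\omega$ such that $q\Vdash\dot z=f(x_{\dot G}|J_q)$.*

*Proof.* Take $q$ as in Lemma 4.2, and fix one of its partitions. By (P1), every extension of $q$ has a further extension that projects into a single part $W$, and hence extends the corresponding $r\in D\cap M$. So $q$ is $(M,\mathbb P)$-generic.

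For the second assertion take $\dot z\in M$. Use the partition for the conditions that decide $\dot z(n)$ or are incompatible with $p$. On each nonempty part $W$, let $f(x)(n)$ be the value decided by the corresponding $r$. The same density argument shows that $f$ works. ∎

**Lemma 4.4.** *$\mathbb P$ has the $\aleph_2$-chain condition.*

*Proof.* Let $\mathcal A\subseteq\mathbb P$ have size $\aleph_2$. By CH there is $N\prec H(\theta)$ of size $\aleph_1$ that contains $\mathcal A$ as an element and is closed under countable sequences. Pick $p\in\mathcal A\setminus N$, and put $J=J_p$ and $R=J\cap N$. The set $N\cap\kappa$ is saturated, so $R\in\Lambda(J)$.

Fix a bijection $a:\omega\to J$. The copies of $p$ and $\Lambda(J)$ obtained through $a$ are coded by reals, so they belong to $N$. So does $a|a^{-1}[R]$. By elementarity there are $p'\in\mathcal A\cap N$, with support $J'$, and a bijection $\sigma:J\to J'$ that fixes $R$ pointwise, carries $p$ to $p'$, and carries $\Lambda(J)$ to $\Lambda(J')$. Since $J'\subseteq N$, we have $J\cap J'=R$.

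Let $K=K(J\cup J')$. On $K\times2$ define
$$\begin{aligned}
[(x,0),(y,0)]&=[x,y]\cap J,\\
[(x,1),(y,1)]&=\sigma^{-1}\big([x,y]\cap J'\big),\\
[(x,0),(y,1)]&=[x,y]\cap R.
\end{aligned}$$
All these values lie in $\Lambda(J)$. For $i\in R$, the relation $\equiv_i$ is pulled back from $K$. For $i\in J\setminus R$, it is a disjoint union of two equivalence relations. Thus $K\times2$ is a $\Lambda(J)$-space. The same formulas applied to $[\cdot,\cdot]_m$ show that it is profinite.

By (P1) there is an embedding $\chi$ of $K\times2$ into $p$. For $i\in J$ put
$$\varphi(x)(i)=\chi(x,0)(i),\qquad \varphi(x)(\sigma(i))=\chi(x,1)(i).$$
The two prescriptions agree on $R$. They define an embedding of $K$ whose range extends both $p$ and $p'$. So $\mathcal A$ is not an antichain. ∎

**Lemma 4.5.** *$\mathbb P$ preserves cofinalities and forces $2^{\aleph_0}=\kappa$.*

*Proof.* Cofinalities are preserved by Corollary 4.3 and Lemma 4.4. There are at most $\kappa^{\aleph_0}=\kappa$ pairs $(q,f)$ as in Corollary 4.3, so the extension has at most $\kappa$ reals.

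Let $i\ne i'$ belong to $J_p$. Since $\{i\}\in\Lambda(J_p)$, by (P1) there are two points of $p$ that agree at $i$ but not at $i'$. One of them satisfies $x(i)\ne x(i')$. Applying (P1) to this open set gives an extension forcing $x_{\dot G}(i)\ne x_{\dot G}(i')$. Hence the $\kappa$ generic reals are distinct. ∎

## 5. Proof of Theorem 1.1

Assume $V=L$ and $\operatorname{cf}\kappa>\omega$. By GCH and Fact 1.3, Section 4 applies. Let $G$ be $\mathbb P$-generic. Lemma 4.5 gives part 1 of the theorem.

We first treat a lightface $\Sigma^1_1$ hypergraph $E$ on $2^\omega$.

### One step of the construction

If a real $a$ codes a sequence of subtrees of $2^{<\omega}$, let $A(a)$ be the union of their sets of branches. For a tree $T$, the statement "$A(a)\cup[T]$ captures $z$" is $\Sigma^1_1$. Write it in normal form as
$$\exists w\in\omega^\omega\ \Phi(a,T,z,w),\qquad \Phi\in\Pi^0_1.$$

A *task* is a real coding the following data:

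- an enumeration $(g_k)$ of a lattice on $\omega$ containing $\emptyset$;
- a sequence $(i_n)$ listing each natural number infinitely often;
- a continuous map $f:2^\omega\to2^\omega$.

Being a task is $\Pi^1_1$. A task determines a space $K$ as in Section 3.

A *solution* of a task *over $a$* is a real coding a tree $T$ and continuous maps $j:2^\omega\to2^\omega$ and $w:2^\omega\to\omega^\omega$ such that

- **(S1)** $j$ is an isometry $K\to K$;
- **(S2)** $A(a)\cup[T]$ is independent;
- **(S3)** $\Phi(a,T,f(j(x)),w(x))$ holds for every $x$.

This is a $\Pi^1_1$ relation between the task, $a$, and the solution.

**Lemma 5.1.** *If $A(a)$ is independent, every task has a solution over $a$.*

*Proof.* Declare a nonempty finite $F\subseteq K$ to be an edge if $A(a)\cup f[F]$ is $E$-dependent. This hypergraph is analytic. Let $j_0$ and $Y$ be given by Theorem 3.3, and choose $T$ with $[T]=f[Y]$. Then $A(a)\cup[T]$ is $E$-independent and captures $f(j_0(x))$ for every $x$.

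By Jankov–von Neumann uniformization, there is a Baire measurable map $w_0$ with $\Phi(a,T,f(j_0(x)),w_0(x))$ for every $x$. Its restriction to some comeager set $H$ is continuous. By Corollary 3.2 there is a continuous isometry $j_1:K\to H$. Take $j=j_0\circ j_1$ and $w=w_0\circ j_1$. ∎

### The recursion

In $L$, enumerate the tasks in $<_L$-increasing order as $(t_\xi)_{\xi<\omega_1}$. At stage $\xi$, let $a_\xi$ be the $<_L$-least real coding an enumeration of $\{T_\eta:\eta<\xi\}\cup\{\emptyset\}$. By induction and the finiteness of edges, $A(a_\xi)$ is independent. Let $(T_\xi,j_\xi,w_\xi)$ be given by the $<_L$-least solution of $t_\xi$ over $a_\xi$.

In $L[G]$, put
$$A=\bigcup_{\xi<\omega_1}[T_\xi].$$
Statements (S1)–(S3) remain true there by $\Pi^1_1$ absoluteness. In particular, $A$ is independent.

**$A$ is maximal.** Suppose that $p\Vdash\dot z\in2^\omega$. Take $q\le p$ and $f$ as in Corollary 4.3. Let $\varphi$ be an embedding of $K(J_q)$ with range $q$. After identifying $J_q$ with $\omega$, the space $K(J_q)$ and the map $f\circ\varphi$ are given by some task $t_\xi$.

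By (S1), the range $q'$ of $\varphi\circ j_\xi$ is a condition below $q$. It forces that
$$\dot z=f(\varphi(j_\xi(x)))\quad\text{for some }x\in2^\omega.$$
By (S3), it forces that $A(a_\xi)\cup[T_\xi]$ captures $\dot z$. By density, $A$ captures every real of $L[G]$.

**$A$ is $\Delta^1_2$.** In $L$, all $\Pi^1_1$ predicates of reals are $\Delta_1$ over $L_{\omega_1}$. So are $<_L$ and the map sending a set to its set of $<_L$-predecessors. Hence the recursion is $\Sigma_1$ over $L_{\omega_1}$ without parameters. It follows that $\{T_\xi:\xi<\omega_1\}$ is defined in $L$ by a $\Sigma^1_2$ formula $\psi$. By Shoenfield absoluteness, in $L[G]$ we have
$$z\in A\iff\exists T\ \big(T\in L\ \wedge\ \psi(T)\ \wedge\ z\in[T]\big).$$
Thus $A$ is $\Sigma^1_2$. As $A$ is maximal independent,
$$z\notin A\iff F\cup\{z\}\in E\text{ for some finite }F\subseteq A.$$
So the complement of $A$ is also $\Sigma^1_2$.

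### Parameters and other spaces

Work in $L[G]$. Fix a $\Sigma^1_1$ set
$$U\subseteq2^\omega\times\bigsqcup_{n\ge1}(2^\omega)^n$$
such that every $\Sigma^1_1(z)$ set of nonempty finite tuples is a section $U_c$ with $c$ recursive in $z$. Let $E$ be the hypergraph on $2^\omega\times2^\omega\cong2^\omega$ whose edges are the sets
$$\{(c,x_1),\dots,(c,x_n)\}\quad\text{with }(x_1,\dots,x_n)\in U_c.$$
It is $\Sigma^1_1$, so it has a $\Delta^1_2$ maximal independent set $A$.

Each edge lies in a single section. Therefore $A_c$ is a $\Delta^1_2(c)$ maximal independent set for the hypergraph coded by $U_c$. This proves part 3 for $2^\omega$, including parameters outside $L$.

Finally, every Polish space has a Borel injection into $2^\omega$ with Borel range. For a recursively presented space, the injection and its range can be taken $\Delta^1_1$. Transport the given hypergraph along this injection, and make each singleton outside the range an edge. The preimage of a maximal independent set is then maximal independent and has the required complexity. This proves parts 2 and 3. ∎
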